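\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate}
\usepackage{hyperref}

\parskip=\smallskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\LA}{\mathscr{A}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Carleman sets for maps into Oka manifolds]{The closed sets of Carleman approximation for maps into Oka manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed subsets $E$ of a Stein manifold $X$ on which maps from $X$ to arbitrary Oka manifolds, holomorphic near $E$, admit $\CC^k$-Carleman approximation, $0\le k\le\infty$. They are the $\OO(X)$-convex sets with bounded exhaustion hulls along which sufficiently many entire functions decay at any prescribed rate. On these sets, jet interpolation along any subvariety can be added. For maps which are only locally approximable on $E$, we show that Carleman approximation holds for all Oka targets if and only if it holds for functions and $E$ is $\OO(X)$-convex. These results remove the hypothesis of total reality from a theorem of Chenoweth and solve his problem on jet interpolation. A Cantor family of real lines in $\C^2$ shows that the decay condition cannot be omitted, even when polynomials are dense in the continuous functions on every compact subset of $E$.
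\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Carleman's theorem of 1927 \cite{Car} says that a continuous function on the real line can be approximated by entire functions with an error that decays at any prescribed rate. The closed sets which can take the place of the line were determined in the plane by Nersesyan \cite{Ner}, following work of Gauthier \cite{Gau}, and on open Riemann surfaces by Boivin \cite{Boi}. Hoischen \cite{Hoi} included derivatives, and Scheinberg \cite{Sch} treated $\R^n\subset\C^n$. Manne, \O vrelid and Wold \cite{MOW} proved that a totally real set in a Stein manifold $X$ admits $\CC^k$-Carleman approximation, $k\geq1$, exactly when it is $\OO(X)$-convex and has bounded exhaustion hulls. Magn\'usson and Wold \cite{MW} obtained this criterion for $k=0$ and stratified totally real sets in $\C^n$. Further singular examples are due to Alagandala and Gorai \cite{AG}.

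For maps into an Oka manifold $Y$, the most general result known to us is that of Chenoweth \cite[Theorem 1]{Che}; see also \cite[\S7.3]{FFW}. It gives $\CC^k$-Carleman approximation, for finite $k$, on $K\cup M$. Here $K$ is compact, $M$ is a totally real set with bounded exhaustion hulls, and $K$, $M$ and $K\cup M$ are $\OO(X)$-convex. Chenoweth also interpolates values on subvarieties which avoid $M\setminus K$, and jets on discrete sets. He leaves open the interpolation of jets along subvarieties of positive dimension.

Our main result makes no assumption on the closed set.

\begin{thm}\label{main}
Let $E$ be a closed subset of a Stein manifold $X$ and let $0\le k\le\infty$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For every Oka manifold $Y$, the set $E$ admits $\CC^k$-Carleman approximation of the maps $f\in\CC^k(X,Y)$ which are holomorphic near $E$.
\item For every Oka manifold $Y$ and every coherent ideal sheaf $\J\subset\OO_X$ with zero set $A$, each $f\in\CC^k(X,Y)$ which is holomorphic near $E\cup A$ can be $\CC^k$-Carleman approximated on $E$ by holomorphic maps $X\to Y$ that are homotopic to $f$ and agree with $f$ modulo $\J$.
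\item The set $E$ is $\OO(X)$-convex, has bounded exhaustion hulls, and satisfies the following decay condition.
\begin{itemize}
\item[$(D_k)$] For every $x\in X\setminus E$, the zero function can be $\CC^k$-Carleman approximated on $E$ by functions $h\in\OO(X)$ with $h(x)\neq0$.
\end{itemize}
\end{enumerate}
\end{thm}

Taking for $\J$ a power of the ideal sheaf of a subvariety $A$ gives jet interpolation to any finite order. The subvariety may meet $E$ in any way.

Next we consider maps which need not be holomorphic near $E$. A map that can be approximated on $E$ can in particular be approximated on a neighbourhood in $E$ of each point. Let $\LA^k_E(X,Y)$ denote the class of $\CC^k$ maps $X\to Y$ satisfying this local necessary condition (Definition \ref{localdef}).

\begin{thm}\label{second}
Let $E$ be a closed subset of a Stein manifold $X$ and let $0\le k\le\infty$. The following are equivalent.
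\begin{enumerate}[\rm(a)]
\item For every Oka manifold $Y$, the set $E$ admits $\CC^k$-Carleman approximation of the maps in $\LA^k_E(X,Y)$.
\item The set $E$ is $\OO(X)$-convex and admits $\CC^k$-Carleman approximation of the functions in $\LA^k_E(X,\C)$.
\end{enumerate}
The approximating maps in {\rm(a)} can be chosen homotopic to the given map.
\end{thm}

In the two most familiar situations we can again add interpolation.

\begin{thm}\label{concrete}
Let $X$ be a Stein manifold, $Y$ an Oka manifold, $E\subset X$ a closed set, and $\J\subset\OO_X$ a coherent ideal sheaf with zero set $A$. Let $f\in\CC^k(X,Y)$ be holomorphic near $A$. Assume one of the following.
\begin{enumerate}[\rm(i)]
\item $k=0$, and $E$ admits $\CC^0$-Carleman approximation of continuous functions.
\item $E=K\cup M$ is $\OO(X)$-convex and has bounded exhaustion hulls, where $K$ is a locally finite union of pairwise disjoint compact sets and $M$ is a totally real set of class $\CC^r$, $\max\{1,k\}\le r\le\infty$. The map $f$ is holomorphic near $K$ and $\bar\partial$-flat to order $k$ along $M$.
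\end{enumerate}
Then $f$ can be $\CC^k$-Carleman approximated on $E$ by holomorphic maps $X\to Y$ that are homotopic to $f$ and agree with $f$ modulo $\J$.
\end{thm}

Chenoweth's theorem is contained in case (ii), with $K$ compact, $k<\infty$ and $A=\emptyset$.

The results of \cite{MOW,MW} suggest that the decay condition might follow from the two conditions on hulls whenever $E$ has no complex structure. Our last theorem shows that it does not.

\begin{thm}\label{example}
There are a Cantor set $S\subset[0,1]$ and a continuous function $\tau:S\to[0,1]$ such that the union of parallel real lines
\[
E=\{(z,w)\in\C^2: w\in S,\ \operatorname{Im}z=\tau(w)\}
\]
has the following properties.
\begin{enumerate}[\rm(i)]
\item The holomorphic polynomials are dense in $\CC(C)$ for every compact $C\subset E$.
\item $E$ is polynomially convex and has bounded exhaustion hulls.
\item The only entire function $h$ with $|h(z,w)|\le\exp(-e^{(\operatorname{Re}z)^2})$ on $E$ is $h=0$.
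\end{enumerate}
In particular, $1/(w-i)$ cannot be Carleman approximated on $E$.
\end{thm}

Section \ref{sec:prelim} contains the definitions and Section \ref{sec:C} the results on functions. Theorems \ref{main}--\ref{concrete} are proved in Section \ref{sec:oka}, and Theorem \ref{example} in Section \ref{sec:example}. The proof in \cite{Che} is an induction that glues maps with cut-off functions along $M$. We instead write $f(x)=G(x,\phi(x))$ near $E$, with a single holomorphic map $G:X\times\C^N\to Y$, and approximate $\phi$. This adapts the argument by which L\'arusson \cite{Lar} deduced approximation on compact sets from interpolation. It requires a version of Poletsky's theorem on Stein neighbourhoods of graphs \cite{Pol} over noncompact sets. The necessity of (c) rests on Kusakabe's theorem on Oka complements \cite{Kus}.

We add three remarks on the hypotheses.

First, convexity cannot be dropped from Theorem \ref{second}(b). If $E$ is the complement of the open unit ball in $\C^2$, then every function in $\LA^k_E(\C^2,\C)$ agrees on $E$ with an entire function by Hartogs' theorem. But $E$ is not polynomially convex, so (a) fails.

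Second, Theorem \ref{second} is a reduction to the case of functions. Unlike Theorem \ref{main}, it does not describe the sets concerned. For compact $E$ such a description is a problem of Mergelyan type, which we do not address.

Third, the target has to be Oka even if only totally real sets are considered. This was asked in \cite{Che}, and it follows from a recent theorem of An, Du, Guo, Wang and Xie \cite[Theorem 1.8]{ADGWX}: a manifold $Y$ of dimension $m$ which is dominable at all points outside a set of zero $(2m-1)$-dimensional measure is Oka. Indeed, suppose that the real analytic parametrisations of coordinate balls in $Y$ by the closed ball of $\R^{2m}\subset\C^{2m}$ are uniform limits of entire maps. By degree theory the images of countably many entire maps then cover $Y$, and their critical values form such a null set. We shall not use this remark.

Here are some sets which are covered by our results but not by \cite{Che}.
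\begin{enumerate}[(a)]
\item Every closed set $E$ in an open Riemann surface that admits Carleman approximation of the continuous functions which are holomorphic on $E^\circ$. These are the sets described in \cite{Ner,Boi}. They are $\OO(X)$-convex, and by the Mergelyan--Bishop theorem $\LA^0_E(X,Y)$ consists of all continuous maps which are holomorphic on $E^\circ$. So Theorem \ref{second} applies.
\item Polynomially convex stratified totally real sets with bounded exhaustion hulls \cite{MW}, and polynomially convex finite unions of pairwise transverse maximal totally real subspaces \cite{AG}. Here Theorem \ref{concrete}(i) applies.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a connected Stein manifold of dimension $n$, and the elements of $\OO(X)$ are called entire. The word \emph{near} means on some open neighbourhood. We write $\|g\|_K=\sup_K|g|$.

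The only property of an Oka manifold $Y$ that we use is the following \cite[Theorem 5.4.4]{For}. If a continuous map from a Stein manifold to $Y$ restricts to a holomorphic map on a closed complex submanifold, then it is homotopic, relative to that submanifold, to a holomorphic map.

\subsection{Holomorphic convexity and bounded exhaustion hulls}
Let $\widehat C$ denote the $\OO(X)$-hull of a compact set $C$. For a closed set $E$, let $\widehat E$ be the union of the hulls of its compact subsets. Then $E$ is \emph{$\OO(X)$-convex} if $\widehat E=E$. It has \emph{bounded exhaustion hulls} if $\widehat{K\cup E}\setminus E$ is relatively compact for every compact $K\subset X$. Adding a compact set to $E$ preserves the latter property.

We use Rossi's local maximum principle \cite{Ros} in this form: for compact sets $T$ and $L$,
\begin{equation}\label{rossi}
\widehat T\cap L\ \text{ lies in the hull of }\ (T\cap L)\cup(\widehat T\cap bL).
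\end{equation}
The next lemma is essentially known; compare \cite[\S3]{MOW} and \cite[\S2.1]{Che}.

\begin{lemma}\label{hulls}
Let $E\subset X$ be a closed $\OO(X)$-convex set with bounded exhaustion hulls.
\begin{enumerate}[\rm(i)]
\item There is an exhaustion of $X$ by compact sets $K_j\subset K_{j+1}^\circ$, with $K_0=\emptyset$, such that every $K_j\cup E$ is $\OO(X)$-convex.
\item $E$ has a basis of Stein neighbourhoods which are Runge in $X$.
\item For every closed subvariety $A\subset X$, the set $E\cup A$ is $\OO(X)$-convex and has bounded exhaustion hulls.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a compact set $K$, choose a compact set $L$ whose interior contains $\widehat{K\cup E}\setminus E$. Let $K'\subset K$ and $C\subset E$ be compact. The part of $\widehat{K'\cup C}$ outside $L^\circ$ lies in $E$, so \eqref{rossi} gives
\begin{equation}\label{hullformula}
\widehat{K'\cup E}=\widehat{K'\cup(E\cap L)}\cup E .
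\end{equation}
This set is closed and $\OO(X)$-convex, and (i) follows.

For (ii), let $\Omega\supset E$ be open and $C\subset E$ compact. Apply \eqref{hullformula}, with one fixed $L$, to compact neighbourhoods $K'$ shrinking to $C$. The hulls of $K'\cup(E\cap L)$ decrease to the hull of $C\cup(E\cap L)$, which lies in $E$. Hence $C$ has a compact $\OO(X)$-convex neighbourhood $Q_1\subset\Omega$ such that $Q_1\cup E$ is $\OO(X)$-convex. Repeat this with $Q_1\cup E$ in place of $E$ and with a larger $C\supset Q_1$, and so on. We obtain compact $\OO(X)$-convex sets $Q_j\subset Q_{j+1}^\circ\subset\Omega$ which cover $E$. Their union is Stein, and it is Runge by the Oka--Weil theorem.

For (iii) it suffices to show that $\widehat{T\cup A'}\subset\widehat T\cup A$ for compact sets $T\subset X$ and $A'\subset A$. If $x\notin\widehat T\cup A$, choose entire functions $g,p$ with $g(x)=p(x)=1$, $g|_A=0$ and $\|p\|_T<1$. Then $gp^\nu$ separates $x$ from $T\cup A'$ for large $\nu$.
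\end{proof}

\subsection{$\CC^k$-Carleman approximation}
Fix a Riemannian metric on $X$ with Levi-Civita connection $\nabla$. An \emph{order function} is a locally bounded function $\kappa:X\to\{0,1,2,\dots\}$ with $\kappa\le k$. An \emph{error function} is a positive continuous function on $X$. For a scalar or vector valued function $g$ of class $\CC^k$, put
\[
|g|_\kappa(x)=\sum_{i=0}^{\kappa(x)}\frac{|\nabla^ig(x)|}{i!}.
\]
The Leibniz rule gives $|gh|_\kappa\le|g|_\kappa|h|_\kappa$. To compare maps into a manifold $Y$, we regard $Y$ as a closed smooth submanifold of a Euclidean space.

\begin{defn}
A map $f\in\CC^k(X,Y)$ can be \emph{$\CC^k$-Carleman approximated} on a closed set $E$ if for every order function $\kappa$ and every error function $\epsilon$ there is $F\in\OO(X,Y)$ with $|F-f|_\kappa<\epsilon$ on $E$. If this holds for all $f$ in a given class, then $E$ \emph{admits $\CC^k$-Carleman approximation} of that class.
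\end{defn}

For finite $k$ it suffices to take $\kappa=k$, and we recover the notion of \cite{Che}. For $k=\infty$ the number of controlled derivatives may tend to infinity along $E$.

The chain rule has the following consequence. Let $G:X\times Z\to Y$ be a smooth map and let $\phi\in\CC^k(X,Z)$. For all $\kappa$ and $\epsilon$ there is an error function $\delta$ such that
\begin{equation}\label{chain}
|\Phi-\phi|_\kappa<\delta\ \text{ on }E\quad\Longrightarrow\quad|G(\cdot,\Phi)-G(\cdot,\phi)|_\kappa<\epsilon\ \text{ on }E .
\end{equation}
In particular the definition does not depend on the embedding of $Y$.

\begin{defn}\label{localdef}
A map $f\in\CC^k(X,Y)$ belongs to $\LA^k_E(X,Y)$ if for every $p\in E$ and every integer $0\le l\le k$ there are a compact neighbourhood $C$ of $p$ in $E$ and maps $g_\nu$ into $Y$, each holomorphic near $C$, such that $|g_\nu-f|_l\to0$ uniformly on $C$.
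\end{defn}

Let $\J$ be a coherent ideal sheaf with zero set $A$. Two maps $F,f$ which are holomorphic near $A$ \emph{agree modulo $\J$} if $F=f$ on $A$ and $u\circ F-u\circ f\in\J_x$ for every $x\in A$ and every holomorphic germ $u$ at $f(x)$. If $\Phi$ and $\phi$ agree modulo $\J$ and $G$ is holomorphic, then $G(\cdot,\Phi)$ and $G(\cdot,\phi)$ agree modulo $\J$.

\subsection{Totally real sets}
This subsection is needed only for Theorem \ref{concrete}(ii). A closed set $M$ is a \emph{totally real set of class $\CC^r$}, $1\le r\le\infty$, if it is locally contained in totally real $\CC^r$ submanifolds. A $\CC^k$ map is \emph{$\bar\partial$-flat to order $k$} along $M$ if, in local coordinates, all derivatives of $\bar\partial f$ of order less than $k$ vanish on $M$. For $k=0$ this is no condition. We use two known facts.
\begin{enumerate}
\item[(T1)] Every open cover of $X$ has a subordinate locally finite partition of unity by complex valued $\CC^r$ functions that are $\bar\partial$-flat to order $r$ along $M$. It is obtained from $\bar\partial$-flat extensions of bump functions; see \cite[Lemma 4.3]{HW} and \cite[\S2]{MOW}.
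\item[(T2)] Suppose that $K$ and $M$ are compact, that $K$ and $K\cup M$ are $\OO(X)$-convex, and that $l\le r$ is finite. If $g\in\CC^l(X)$ is holomorphic near $K$ and $\bar\partial$-flat to order $l$ along $M$, then there are entire functions $g_\nu$ with $|g_\nu-g|_l\to0$ uniformly on $K\cup M$. See \cite[Proposition 3.13]{MOW} and \cite[Proposition 7]{Che}.
\end{enumerate}

\begin{lemma}\label{removal}
Let $K\subset E$ be closed sets such that $E$ is $\OO(X)$-convex and $E\setminus K$ lies in a totally real set. Then $K$ is $\OO(X)$-convex.
\end{lemma}

\begin{proof}
Suppose that $C\subset K$ is compact and $x\in\widehat C\setminus K$. Then $x\in E\setminus K$. Choose entire functions which form local coordinates at $x$. Let $B$ be a closed coordinate ball about $x$, so small that $B\cap K=\emptyset$ and the polynomials are dense in $\CC(E\cap B)$ \cite[Theorem 1.6.9]{Sto}. Some entire function $g$ satisfies $|g(x)|>\|g\|_{E\cap bB}$. Since $\widehat C\subset E$, this contradicts \eqref{rossi}.
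\end{proof}

\section{Target $\C$}\label{sec:C}

The conditions on hulls alone give approximation with a possibly large error. What matters is that the error does not depend on the function. The induction below is modelled on the proof of Arakelian's theorem by Rosay and Rudin \cite{RR}.

\begin{lemma}\label{fixederror}
Let $E$ be a closed $\OO(X)$-convex set with bounded exhaustion hulls, $U$ an open neighbourhood of $E$, and $\kappa$ an order function. There is an error function $\omega$ such that for every $g\in\OO(U)$ some $\tilde g\in\OO(X)$ satisfies $|\tilde g-g|_\kappa\le\omega$ on $E$.
\end{lemma}

\begin{proof}
Let $K_j$ be as in Lemma \ref{hulls}(i) and put $S_j=K_j\cup E$. We first construct, independently of $g$, Stein Runge neighbourhoods $U_j\supset S_j$ and functions $\omega_j$ on $S_j$.

Start with $U_0\subset U$. Given $U_j$, choose open sets
\[
K_{j+1}\subset B\Subset B'\Subset B''\Subset X,\qquad S_j\subset V\subset\overline V\subset U_j .
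\]
By Lemma \ref{hulls}(ii), $S_{j+1}$ has a Stein Runge neighbourhood $U_{j+1}\subset B\cup V$. It is the union of
\[
W_0=U_{j+1}\cap B''\quad\text{and}\quad W_1=U_{j+1}\setminus\overline B .
\]
Note that $W_1\subset U_j$ and $W_0\cap W_1\Subset U_j$. By Cartan's Theorem B, the map
\[
\OO(W_0)\times\OO(W_1)\to\OO(W_0\cap W_1),\qquad(a,b)\mapsto a-b,
\]
is a surjection of Fr\'echet spaces, so compact sets lift to compact sets. By Montel's theorem there is therefore a compact set $\mathcal K$ of pairs $(a,b)$ whose image contains every holomorphic function on $W_0\cap W_1$ that is bounded by $1$. Put
\[
\omega_j=1+\sup_{\mathcal K}|a|_\kappa\ \text{ on }S_j\cap\overline{B'},\qquad
\omega_j=\sup_{\mathcal K}|b|_\kappa\ \text{ on }S_j\setminus\overline{B'} .
\]
Since $S_j\cap\overline{B'}\subset W_0$ and $S_j\setminus B'\subset W_1$, the function $\omega_j$ is bounded on compact subsets of $S_j$. Choose $\delta_j>0$ with $\delta_j\omega_j\le2^{-j}$ on $K_j$. This completes the construction. The sum $\sum_j\delta_j\omega_j$ is locally bounded on $E$, and we let $\omega$ be an error function which dominates it.

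Now let $g\in\OO(U)$ and put $g_0=g|_{U_0}$. Suppose that $g_j\in\OO(U_j)$ is given, and use the notation of step $j$. Since $U_j$ is Runge, there is an entire function $P$ with
\[
|P-g_j|\le\delta_j\ \text{ on }W_0\cap W_1,\qquad|P-g_j|_\kappa\le\delta_j\ \text{ on }S_j\cap\overline{B'} .
\]
Write $g_j-P=\delta_j(a-b)$ on $W_0\cap W_1$ with $(a,b)\in\mathcal K$. The functions $P+\delta_ja$ on $W_0$ and $g_j+\delta_jb$ on $W_1$ together define $g_{j+1}\in\OO(U_{j+1})$, and
\[
|g_{j+1}-g_j|_\kappa\le\delta_j\omega_j\quad\text{on }S_j .
\]
Hence $(g_j)$ converges locally uniformly on $X$, with all derivatives, to an entire function $\tilde g$, and $|\tilde g-g|_\kappa\le\omega$ on $E$.
\end{proof}

The following fact is standard.

\begin{lemma}\label{finite}
Let $\mathcal H$ be a Fr\'echet space which is continuously included in $\OO(X)$, and let $V$ be its common zero set. Then $V$ is the common zero set of some $h_0,\dots,h_n\in\mathcal H$.
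\end{lemma}

\begin{proof}
Suppose that the irreducible components of $\{h_0=\dots=h_{i-1}=0\}$ not contained in $V$ have dimension at most $n-i$. This holds for $i=0$, when the set is $X$. Pick a point outside $V$ on each of these countably many components. By Baire's theorem some $h_i\in\mathcal H$ vanishes at none of the points, and the assertion follows for $i+1$. For $i=n+1$ it is the lemma.
\end{proof}

As in one variable, we improve the error by factoring out rapidly decaying functions. Here several such functions are needed, and they may have common zeros in $E$.

\begin{prop}\label{scalar}
Let $E$ satisfy condition {\rm(c)} of Theorem \ref{main}, and let $\J$ be a coherent ideal sheaf with zero set $A$. Let $\phi$ be a function which is holomorphic near $E\cup A$. For all $\kappa$ and $\epsilon$ there is $\Phi\in\OO(X)$ which agrees with $\phi$ modulo $\J$ and satisfies $|\Phi-\phi|_\kappa<\epsilon$ on $E$.
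\end{prop}

\begin{proof}
By Lemma \ref{hulls}, $\phi$ is holomorphic on a Stein neighbourhood $U$ of $E\cup A$. Let $\omega$ be given by Lemma \ref{fixederror} for $E$, $U$ and $\kappa$. The space
\[
\mathcal H=\Bigl\{h\in\Gamma(X,\J):\ \sup_E\,\omega|h|_\kappa/\epsilon<\infty\Bigr\}
\]
is a Fr\'echet space for the seminorms of $\OO(X)$ together with the displayed supremum.

The common zero set $V$ of $\mathcal H$ lies in $E\cup A$. Indeed, let $x\notin E\cup A$. Theorem A gives $s\in\Gamma(X,\J)$ with $s(x)\ne0$. Condition $(D_k)$ gives an entire function $h$ with $h(x)\neq0$ and $\omega|s|_\kappa|h|_\kappa\le\epsilon$ on $E$. Then $sh\in\mathcal H$ does not vanish at $x$.

Choose $h_0,\dots,h_n\in\mathcal H$ by Lemma \ref{finite} and rescale them so that $\omega\sum_i|h_i|_\kappa<\epsilon$ on $E$. Let $\mathcal I\subset\J$ be the ideal sheaf which they generate. The sheaf $\OO_X/\mathcal I$ is supported on $V\subset U$, so $\phi$ defines a global section of it. By Theorem B this section lifts to some $\psi\in\OO(X)$. By Theorem B on $U$,
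\[
\phi=\psi+\sum_ih_ig_i\qquad\text{with }g_i\in\OO(U).
\]
Put $\Phi=\psi+\sum_ih_i\tilde g_i$, with $\tilde g_i$ from Lemma \ref{fixederror}. Then $\Phi-\phi=\sum_ih_i(\tilde g_i-g_i)$ is a section of $\J$ over $U$, and $|\Phi-\phi|_\kappa\le\omega\sum_i|h_i|_\kappa<\epsilon$ on $E$.
\end{proof}

The next result explains why bounded exhaustion hulls do not appear in Theorem \ref{second}. For sets in $\C^n$ on which all continuous functions can be approximated, it is due to Magn\'usson and Wold \cite{MW}.

\begin{prop}\label{automatic}
A set $E$ satisfying condition {\rm(b)} of Theorem \ref{second} has bounded exhaustion hulls.
\end{prop}

\begin{proof}
We may assume that $E\ne\emptyset$. Let $\mathcal F$ be the closure in $\CC^k(X)$ of the space of functions which coincide near $E$ with an entire function. Then $\mathcal F\subset\LA^k_E(X,\C)$. Let $\mathcal F_b\subset\mathcal F$ consist of the functions that are bounded on $E$, with $\|\cdot\|_E$ as an additional seminorm. Both are Fr\'echet spaces. By hypothesis the addition map $\OO(X)\times\mathcal F_b\to\mathcal F$ is surjective, so it is open.

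Fix a compact set $K$. By openness there are a compact set $L$ meeting $E$, an integer $l\le k$ and $\eta>0$ with the following property. If $g\in\mathcal F$ and $|g|_l\le\eta$ on $L$, then some entire function $h$ satisfies $\|h\|_K\le1$ and $\|g-h\|_E\le1$.

Let $N$ be any compact neighbourhood of $E\cap L$ in $X$. Choose a smooth function $\chi$ which is $1$ near $E$ and $0$ near $L\setminus N^\circ$. For entire $g$ we have $\chi g\in\mathcal F$, and the Cauchy estimates bound $|\chi g|_l$ on $L$ by a constant times $\|g\|_N$. Hence there is a constant $c_N$ such that for every entire $g$ some entire $h$ satisfies
\begin{equation}\label{split}
\|h\|_K+\|g-h\|_E\le c_N\|g\|_N .
\end{equation}

We claim that $\widehat{K\cup E}\subset E\cup\widehat{K\cup L}$. Suppose that a point $x$ outside the set on the right lies in $\widehat{K\cup C}$, where $C$ is compact and $E\cap L\subset C\subset E$. Since $\widehat C\subset E$, there are entire functions $p,q$ with
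\[
p(x)=q(x)=1,\qquad\|p\|_{K\cup L}<\tfrac12,\qquad\|q\|_C<\tfrac12 .
\]
Choose $N$ so that $|p|,|q|\le\frac12$ on $N$. Evaluation at $x$ is represented on $\OO(X)$ by a probability measure $\mu_1+\mu_2$, where $\mu_1\geq0$ is carried by $K$ and $\mu_2\geq0$ by $C$. For entire $g$, put
\[
T(g)=\int(1-p)g\,d\mu_1=-\int(1-p)g\,d\mu_2 .
\]
With $h$ as in \eqref{split}, estimate $T(h)$ by the first integral and $T(g-h)$ by the second. This gives $|T(g)|\le c\|g\|_N$ with $c$ independent of $g$. Therefore
\[
\Bigl|\int g\,d\mu_1\Bigr|=\Bigl|\sum_{j\ge0}T(p^jg)\Bigr|\le2c\|g\|_N .
\]
For $g=q^\nu$ we get $1=\int q^\nu\,d(\mu_1+\mu_2)\le(2c+1)2^{-\nu}$, which fails for large $\nu$.
\end{proof}

We end this section with the scalar case of Theorem \ref{concrete}. Its proof follows the usual pattern \cite{MOW,Che}.

\begin{prop}\label{scalarconcrete}
Theorem \ref{concrete} holds for $Y=\C$.
\end{prop}

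\begin{proof}
In case (i) put $\mathcal F=\CC(X)$. In case (ii) let $\mathcal F$ be the algebra of $\CC^k$ functions on $X$ which are holomorphic near $K$ and $\bar\partial$-flat to order $k$ along $M$.

We first show that every $f_0\in\mathcal F$ can be $\CC^k$-Carleman approximated on $E$. Only case (ii) needs a proof. Fix $\kappa$ and $\epsilon$, and let $(L_j)$ be an exhaustion as in Lemma \ref{hulls}(i). By Lemma \ref{removal}, every $L_j\cup K$ is $\OO(X)$-convex. In particular $K$ is $\OO(X)$-convex with bounded exhaustion hulls, so it has a basis of Stein neighbourhoods.

Suppose that $f_j\in\mathcal F$ is holomorphic near $L_j$. By (T1) there is a compactly supported $\chi\in\mathcal F$ which is $1$ near $L_{j+1}$ and near the pieces of $K$ that meet $L_{j+1}$, and is $0$ near the other pieces. Let $Q$ be a compact $\OO(X)$-convex set containing its support. Apply (T2) to the sets $Q\cap(L_j\cup K)$ and $Q\cap M$. We obtain an entire function $g$ with
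\[
|\chi(g-f_j)|_\kappa<2^{-j-1}\epsilon\quad\text{on }L_j\cup E .
\]
The function $f_{j+1}=f_j+\chi(g-f_j)$ lies in $\mathcal F$ and is holomorphic near $L_{j+1}$. The sequence $(f_j)$ converges to an entire function $F$ with $|F-f_0|_\kappa<\epsilon$ on $E$.

Now let $f\in\mathcal F$ be holomorphic near $A$. By Theorem A and Lemma \ref{finite} there are $h_0,\dots,h_n\in\Gamma(X,\J)$ with common zero set $A$. By Theorem B, some $\psi\in\OO(X)$ agrees with $f$ modulo the ideal sheaf which they generate. Consider the equation
\[
f-\psi=\sum_ih_ig_i .
\]
It has holomorphic solutions near each point of $A$. Near any other point it is solved by dividing by one of the $h_i$. In case (ii), Theorem B also gives a holomorphic solution on a Stein neighbourhood of $K$, and we choose the other neighbourhoods disjoint from $K$. A partition of unity, taken from (T1) in case (ii), gives a global solution with $g_i\in\mathcal F$. Replacing each $g_i$ by a sufficiently close entire Carleman approximant $\tilde g_i$, we obtain the required function $\psi+\sum_ih_i\tilde g_i$.
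\end{proof}

\section{Oka target}\label{sec:oka}

We first construct Stein neighbourhoods of graphs (Lemma \ref{graph}) and deduce the factorisation (Proposition \ref{factor}). Together with Section \ref{sec:C}, this gives all the approximation statements. We then prove that condition (c) of Theorem \ref{main} is necessary.

For compact $E$ the next lemma is Poletsky's theorem \cite[Theorem 3.1]{Pol}. We patch logarithmic poles in the manner of Demailly \cite{Dem}. All weights are fixed before the local approximants are chosen, and this is what allows $E$ to be noncompact.

\begin{lemma}\label{graph}
Let $E\subset X$ be a closed set with a basis of Stein neighbourhoods. Let $Y$ be a complex manifold with a complete Riemannian distance $d$, let $f\in\LA^0_E(X,Y)$, and let $r$ be an error function. Then the graph of $f|_E$ has an open Stein neighbourhood contained in $\{(x,y)\in X\times Y:d(y,f(x))<r(x)\}$.
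\end{lemma}

\begin{proof}
Write $\delta=\delta(x,y)=d(y,f(x))$. Choose a locally finite family of open sets $B_i'\Subset B_i\Subset X$ such that the $B_i'$ cover $E$, the set $f(\overline B_i)$ lies in the domain of a holomorphic chart $\zeta_i$ of $Y$, and $f$ is a uniform limit on $E\cap\overline B_i$ of maps holomorphic near that set.

After decreasing $r$, we may assume that $\zeta_i(y)$ is defined whenever $x\in\overline B_i$ and $\delta\le r(x)$. By compactness there are constants $c_i\ge1$ such that, for these $(x,y)$,
\begin{equation}\label{bilip}
c_i^{-1}\delta\le|\zeta_i(y)-\zeta_i(f(x))|\le c_i\delta .
\end{equation}
The set $T=\{(x,y):x\in\bigcup_i\overline{B_i'},\ \delta\le r(x)\}$ projects properly to $X$.

Choose smooth real functions $\chi_i$ on $X$ such that $\chi_i=0$ on $B_i'$ and
\begin{equation}\label{chi}
\chi_i<-\log(4c_ic_j)\ \text{ near }bB_i\quad\text{whenever }\overline B_i\cap\overline B_j\neq\emptyset .
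\end{equation}
Choose smooth functions $\lambda_i\ge0$ with compact support in $B_i$ which are positive on $\overline{B_i'}$. The function $\sigma(x,y)=\sum_i\lambda_i(x)|\zeta_i(y)|^2$ is smooth near $T$, and on $T$ its Levi form is positive definite in the directions tangent to $Y$.

Compose a strictly plurisubharmonic exhaustion of $X$ with a rapidly increasing convex function. This gives a smooth function $\rho\ge0$ on $X$ such that:
\begin{enumerate}[(1)]
\item $\rho+\chi_i$ is plurisubharmonic on $B_i$ for every $i$;
\item $\rho(x)+\sigma(x,y)$ is strictly plurisubharmonic near $T$;
\item $\rho+\log\bigl(r/(2c_i)\bigr)\ge2$ on $\overline B_i$ for every $i$.
\end{enumerate}
Indeed, over each compact subset of $X$ these conditions ask only for a lower bound on $\rho$ and on its Levi form. Next choose an error function $s<r$ such that
\begin{equation}\label{small}
\rho+\chi_i+\log(2c_is)<0\quad\text{on }\overline B_i\text{ for every }i .
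\end{equation}

Now choose holomorphic maps $g_i$ near $E\cap\overline B_i$ with $|g_i-\zeta_i\circ f|<s/(2c_i)$ there. By local finiteness, $E$ has a Stein neighbourhood $U\subset\bigcup_iB_i'$ such that, for every $i$, the map $g_i$ is holomorphic and satisfies this estimate on $U\cap B_i$. Put $T_U=T\cap(U\times Y)$. For $(x,y)\in T_U$ with $x\in B_i$, let
\[
\psi_i(x,y)=\rho(x)+\chi_i(x)+\log|\zeta_i(y)-g_i(x)| .
\]
By \eqref{bilip} and \eqref{small},
\begin{align}
\psi_i&<0&&\text{if }\delta\le s(x),\label{near}\\
\delta/(2c_i)\le|\zeta_i(y)-g_i(x)|&\le2c_i\delta&&\text{if }\delta\ge s(x).\label{far}
\end{align}
Define $\psi$ on $T_U$ as the maximum of $0$ and of those $\psi_i(x,y)$ for which $x\in B_i$.

Let $x_0\in U\cap bB_i$ and choose $j$ with $x_0\in B_j'$. If $x\in B_i$ is close to $x_0$, then either $\psi_i<0$ by \eqref{near}, or $\psi_i<\psi_j$ by \eqref{chi} and \eqref{far}. So $\psi_i$ does not contribute to the maximum for $x$ near $x_0$. Thus $\psi$ is locally the maximum of $0$ and of a fixed finite family of the $\psi_j$. It is therefore continuous on $T_U$, and by (1) it is plurisubharmonic where $\delta<r(x)$.

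By \eqref{near}, $\psi=0$ on the graph of $f|_U$. By \eqref{far} and (3), $\psi\ge2$ where $\delta=r(x)$. Hence $W=\{(x,y)\in T_U:\psi<1\}$ is an open neighbourhood of the graph, and $\delta<r(x)$ on $W$. Let $\rho_U\ge0$ be a smooth plurisubharmonic exhaustion of $U$. Then
\[
\rho+\sigma+\rho_U+\frac1{1-\psi}
\]
is a continuous strictly plurisubharmonic exhaustion of $W$. So $W$ is Stein by the solution of the Levi problem \cite{Nar}.
\end{proof}

\begin{prop}\label{factor}
Let $E\subset X$ be a closed set with a basis of Stein neighbourhoods, $Y$ an Oka manifold, and $f\in\LA^0_E(X,Y)$. There are an open neighbourhood $W\subset X\times Y$ of the graph of $f|_E$ and holomorphic maps $\theta:W\to\C^N$ and $G:X\times\C^N\to Y$ such that
\[
G(x,\theta(x,y))=y\qquad\text{for all }(x,y)\in W .
\]
Moreover, $G(\cdot,\Phi)$ is homotopic to $f$ for every continuous map $\Phi:X\to\C^N$.
\end{prop}

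\begin{proof}
Take $W$ from Lemma \ref{graph}, with $r(x)$ smaller than the injectivity radius of $Y$ at $f(x)$. Let $\theta:W\to\C^N$ be a proper holomorphic embedding. Then $(x,y)\mapsto(x,\theta(x,y))$ maps $W$ biholomorphically onto a closed submanifold $\Sigma$ of the Stein manifold $X\times\C^N$.

Define a holomorphic map $G_0:\Sigma\to Y$ by $G_0(x,\theta(x,y))=y$. The shortest geodesics from $f(x)$ to $y$ give a homotopy from $f\circ\operatorname{pr}_X|_\Sigma$ to $G_0$. By the homotopy extension property, $G_0$ extends to a continuous map $X\times\C^N\to Y$ homotopic to $f\circ\operatorname{pr}_X$. Since $Y$ is Oka, $G_0$ has a holomorphic extension $G$ in the same homotopy class. Both assertions follow.
\end{proof}

In this situation $\theta(x,f(x))$ is defined for $x$ near $E$. Multiplying it by a smooth cut-off function, we obtain a map $\phi:X\to\C^N$, as smooth as $f$, such that
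\begin{equation}\label{phi}
\phi=\theta(\cdot,f)\quad\text{and}\quad f=G(\cdot,\phi)\qquad\text{near }E .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(c)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(a)}]
Assume (c) and let $f$ be as in (b). By Lemma \ref{hulls}, we may apply Proposition \ref{factor} to the set $E\cup A$. The resulting map $\phi$ is holomorphic near $E\cup A$. By Proposition \ref{scalar}, it can be $\CC^k$-Carleman approximated on $E$ by entire maps $\Phi$ which agree with it modulo $\J$. The holomorphic maps $F=G(\cdot,\Phi)$ are homotopic to $f$ and agree with $f$ modulo $\J$. They approximate $f$ by \eqref{chain} and \eqref{phi}. This proves (b), and (a) follows by taking $\J=\OO_X$.
\end{proof}

For the remaining implication we use the following case of a theorem of Kusakabe \cite[Theorem 1.6]{Kus}. If $Z$ is a closed polynomially convex subset of $\C^N\times\C^2$ on which the projection to $\C^2$ is bounded, then $\C^{N+2}\setminus Z$ is an Oka manifold.

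\begin{lemma}\label{test}
Assume condition {\rm(a)} of Theorem \ref{main}. Let $(x_j)$ be a finite or divergent sequence of distinct points of $X\setminus E$. There are numbers $r_j>0$ with the following property. For all $\kappa$ and $\epsilon$, some vector valued entire map $h$ satisfies
\[
|h|_\kappa<\epsilon\ \text{ on }E,\qquad|h(x_j)|>r_j\ \text{ for all }j .
\]
\end{lemma}

\begin{proof}
Regard $X$ as a closed submanifold of $\C^N$ and put $\iota(x)=(x,0,0)\in\C^{N+2}$. Choose inductively closed balls $Z_j$, with centre $\iota(x_j)$ and radius $r_j<1$, such that $Z_j$ avoids $\iota(E)$ and the other centres, and $Z_1\cup\dots\cup Z_j$ is polynomially convex. To see that this is possible, take a polynomial which equals $2$ at $\iota(x_j)$ and has modulus less than $1$ on $Z_1\cup\dots\cup Z_{j-1}$. For small $r_j$, Kallin's lemma \cite[Theorem 1.6.19]{Sto} applies.

The union $Z=\bigcup_jZ_j$ is closed and polynomially convex, so $Y=\C^{N+2}\setminus Z$ is Oka. Let $\beta$ be a smooth function on $X$ which is $0$ near $E$ and $1$ on $\iota^{-1}(Z)$, and put $f(x)=(x,\beta(x),0)$. If $f(x)$ were in $Z_j$, then so would be $\iota(x)$, and we would get $1=\beta(x)\le r_j$. Thus $f$ maps $X$ into $Y$. It equals $\iota$ near $E$.

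By (a), and by \eqref{chain} for the inclusion $Y\subset\C^{N+2}$, there is $F\in\OO(X,Y)$ with $|F-\iota|_\kappa<\epsilon$ on $E$. Since $F(x_j)\notin Z_j$, the map $h=F-\iota$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(a)}$\Rightarrow${\rm(c)}]
Apply Lemma \ref{test} to a single point $x_1\notin E$. A component of $h$ which does not vanish at $x_1$ gives $(D_k)$. Taking $\epsilon=r_1$ gives $|h(x_1)|>\|h\|_E$, so $x_1\notin\widehat E$. Hence $E$ is $\OO(X)$-convex.

Suppose that $\widehat{K\cup E}\setminus E$ is not relatively compact for some compact set $K$. Exhaust $X$ by compact $\OO(X)$-convex sets $L_j\subset L_{j+1}^\circ$ containing $K$. There are compact sets $C_j\subset E$ and distinct points
\[
x_j\in\widehat{K\cup C_j}\setminus(E\cup L_j).
\]
Let $r_j$ be given by Lemma \ref{test}. Choose entire functions $p_j$ with $p_j(x_j)=1$ and $\|p_j\|_{L_j}\le r_j/j$. The sets $C_j\setminus L_j$ form a locally finite family. So there is an error function $\epsilon\le1$ with $\epsilon|p_j|\le r_j$ on $C_j\setminus L_j$ for all $j$.

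Let $h$ be given by Lemma \ref{test} for this $\epsilon$. If $j\ge\|h\|_K$, then $|p_jh|\le r_j$ on $K\cup C_j$, and hence on its hull. This gives $|h(x_j)|\le r_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Assume (a). The $\CC^k$ maps which are holomorphic near $E$ belong to $\LA^k_E(X,Y)$, so $E$ is $\OO(X)$-convex by Theorem \ref{main}. Since $\C$ is Oka, (b) follows.

Assume (b) and let $f\in\LA^k_E(X,Y)$. By Proposition \ref{automatic} and Lemma \ref{hulls}, $E$ has a basis of Stein neighbourhoods, so Proposition \ref{factor} applies. If $g_\nu$ are local holomorphic approximants of $f$, then $\theta(\cdot,g_\nu)$ are local holomorphic approximants of $\phi$. Thus the components of $\phi$ lie in $\LA^k_E(X,\C)$, and $\phi$ can be $\CC^k$-Carleman approximated on $E$ by entire maps $\Phi$. The maps $G(\cdot,\Phi)$ are homotopic to $f$, and they approximate $f$ by \eqref{chain} and \eqref{phi}.
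\end{proof}

\begin{proof}[Proof of Theorem \ref{concrete}]
In case (i), the entire functions are dense in $\CC(C)$ for every compact $C\subset E$. Evaluation at a point of $\widehat C$ therefore extends to a character of $\CC(C)$, so $\widehat C=C$. Hence $E$ is $\OO(X)$-convex, and it has bounded exhaustion hulls by Proposition \ref{automatic}. In case (ii) these two properties are assumed.

In both cases $f\in\LA^0_E(X,Y)$. To see this, let $Q$ be a compact $\OO(X)$-convex neighbourhood of a given point of $E$, so small that $f(Q)$ lies in a chart. The components of $f$ in this chart are uniform limits of entire functions on $Q\cap E$. In case (i) this holds by hypothesis. In case (ii) it follows from Lemma \ref{removal} and from (T2) for $Q\cap K$ and $Q\cap M$. Since $f$ is holomorphic near $A$, we even have $f\in\LA^0_{E\cup A}(X,Y)$.

By Lemma \ref{hulls}, Proposition \ref{factor} applies to $E\cup A$. The resulting map $\phi\in\CC^k(X,\C^N)$ is holomorphic near $A$. In case (ii) it is also holomorphic near $K$ and $\bar\partial$-flat to order $k$ along $M$, because $\theta$ is holomorphic. Proposition \ref{scalarconcrete} gives entire Carleman approximants $\Phi$ which agree with $\phi$ modulo $\J$. The maps $G(\cdot,\Phi)$ have all the required properties.
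\end{proof}

\section{A counterexample}\label{sec:example}

In this section we prove Theorem \ref{example}. In one variable, the obstruction to Carleman approximation found by Gauthier \cite{Gau} is that a nonzero holomorphic function cannot decay arbitrarily fast on an unbounded domain. We reproduce this obstruction on a set without analytic discs. The horizontal lines of a strip are placed at different values of $w$, and these values are so close together that estimates still pass from one line to the next.

\begin{proof}[Proof of Theorem \ref{example}]
Let $D=\{|z|<2\}\subset\C$, and let $\mathcal B$ be the set of holomorphic functions on $D$ that are bounded by $1$. Write $\|g\|=\sup_{|z|\le1}|g|$. With the distance given by this norm, $\mathcal B$ is a compact metric space, and convergence in $\mathcal B$ is locally uniform convergence on $D$.

To each finite word $\alpha$ in the letters $0,1$ we attach an open interval $I_\alpha$. The empty word gets $(0,1)$, and $I_{\alpha0}$ and $I_{\alpha1}$ are the left and the right two thirds of $I_\alpha$. Put $m(x)=2\exp(-e^{x^2})$. For $R>0$, let $\mathcal F^R_\alpha$ be the set of those $g\in\mathcal B$ which extend holomorphically to the union of $D$ with the rectangle
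\[
\Pi^R_\alpha=\{z:0<\operatorname{Re}z<R,\ \operatorname{Im}z\in I_\alpha\}
\]
and satisfy $|g(z)|\le m(\operatorname{Re}z)$ on $\Pi^R_\alpha$. These sets are compact by Montel's theorem, and they decrease as $R$ increases. Moreover,
\begin{equation}\label{F}
\mathcal F^R_{\alpha0}\cap\mathcal F^R_{\alpha1}=\mathcal F^R_\alpha,\qquad\bigcap_{R>0}\mathcal F^R_\alpha=\{0\}.
\end{equation}
The first identity holds because $D\cup(\Pi^R_{\alpha0}\cap\Pi^R_{\alpha1})$ is connected. For the second, let $I_\alpha$ have length $\ell$ and midpoint $y_0$, and let $g$ lie in the intersection. For $t>0$ apply the maximum principle on the half-strip to $g(z)\exp(te^{\pi(z-iy_0)/\ell})$, which tends to $0$ at infinity. This gives $|g(x+iy_0)|\le2\exp(t-te^{\pi x/\ell})$ for $x>0$. Letting $t\to\infty$ shows that $g=0$.

By \eqref{F} and compactness, for each $j\geq1$ there is $R_j$ such that
\begin{equation}\label{Rj}
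\|g\|\le1/j\qquad\text{for all }g\in\mathcal F^{R_j}_\alpha\text{ and }|\alpha|=j .
\end{equation}
Put $\delta_1=1/4$. Again by \eqref{F} and compactness, we can choose inductively
\[
0<\delta_{j+1}\le\min\{\delta_j/4,\ e^{-4^j}/2\}
\]
so that for all $|\alpha|=j$, $R\in\{R_1,\dots,R_j\}$ and $g\in\mathcal B$,
\begin{equation}\label{stable}
\max\{\dist(g,\mathcal F^R_{\alpha0}),\dist(g,\mathcal F^R_{\alpha1})\}\le2\delta_{j+1}\quad\Longrightarrow\quad\dist(g,\mathcal F^R_\alpha)\le\delta_j .
\end{equation}

For a finite or infinite word $\alpha=(\alpha_1,\alpha_2,\dots)$ put $w_\alpha=\sum_j\alpha_j\delta_j$. On infinite words this is a homeomorphism onto a Cantor set $S\subset[0,1]$, and $S$ also contains the points $w_\alpha$ for finite $\alpha$. For infinite $\alpha$, let $\tau(w_\alpha)$ be the common point of the intervals $\overline I_{\alpha_1\dots\alpha_j}$. Then $\tau$ is continuous, and $\tau(w_\alpha)\in\overline I_\alpha$ for every finite $\alpha$. This defines $E$.

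\emph{Property} (i). The function $\tau$ is a uniform limit on $S$ of polynomials in $w$. So the closure of the polynomials in $\CC(C)$ contains the real functions $w$ and $\operatorname{Re}z=z-i\tau(w)$. They separate the points of $E$, and the Stone--Weierstrass theorem applies. In particular $E$ is polynomially convex.

\emph{Property} (ii). Let $\Delta$ be the closed bidisc of radius $R\ge1$ about $0$, let $C\subset E$ be compact, and put $T=\Delta\cup C$. It suffices to show that every point $(z_0,w_0)\in\widehat T\setminus\Delta$ lies in $E$. We have $|w_0|\le R$, and hence $|z_0|>R$.

Suppose that $d=\dist(w_0,S)>0$. Choose a positive integer $N$ with $d|z_0/R|^N>R+1$ and consider
\[
P_j(z,w)=\prod_{|\alpha|=j}\frac{(w-w_\alpha)(z/R)^N}{R+1}.
\]
Then $|P_j|\le1$ on $\Delta$ and $|P_j(z_0,w_0)|>1$. Each point of $S$ is within $2\delta_{j+1}\le e^{-4^j}$ of some $w_\alpha$ with $|\alpha|=j$. Hence $\|P_j\|_C\le e^{-4^j}c^{2^j}$ for a constant $c$, and this tends to $0$. This contradicts $(z_0,w_0)\in\widehat T$. Therefore $\widehat T\setminus\Delta\subset\C\times S$.

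Now take $R<R'<|z_0|$. By \eqref{rossi}, the point $(z_0,w_0)$ lies in the hull of
\[
T'=C\cup\bigl(\widehat T\cap\{|z|=R'\}\bigr)\subset\C\times S .
\]
Since $w-w_0$ is real on $T'$, testing with $p(z)e^{-\nu(w-w_0)^2}$ for polynomials $p$ and $\nu\to\infty$ shows that $z_0$ lies in the hull of the fibre of $T'$ over $w_0$. This fibre is contained in the union of the disc $\{|z|\le R'\}$ with a segment of the line $\{\operatorname{Im}z=\tau(w_0)\}$. That union has connected complement, so it contains $z_0$. Hence $(z_0,w_0)\in E$.

\emph{Property} (iii). Let $h$ be entire with $|h|\le m(\operatorname{Re}z)/2$ on $E$. After multiplying $h$ by a small constant, we may assume that $|h|\le1$ and $|\partial h/\partial w|\le1$ on $D\times[0,1]$. For a finite word $\alpha$ put $h_\alpha=h(\cdot,w_\alpha)\in\mathcal B$. Then
\begin{equation}\label{close}
h_{\alpha0}=h_\alpha,\qquad\|h_{\alpha1}-h_\alpha\|\le\delta_{|\alpha|+1}.
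\end{equation}
Fix $j\geq1$ and put $R=R_j$. We claim that for every $l\ge j$,
\begin{equation}\label{claim}
\dist(h_\alpha,\mathcal F^R_\alpha)\le\delta_l\qquad\text{whenever }|\alpha|=l .
\end{equation}

If $|\alpha|=l$ and $x+iy\in\Pi^R_\alpha$, then $(x+iy,w_\alpha)$ is within $(2/3)^l$ of the point $(x+i\tau(w_\alpha),w_\alpha)\in E$. So
\[
|h_\alpha(x+iy)|\le m(x)/2+c\,(2/3)^l,
\]
where $c$ depends only on $h$ and $R$. For all large $l$ this gives $h_\alpha\in\mathcal F^R_\alpha$, and \eqref{claim} holds. If \eqref{claim} holds for $l+1$, where $l\ge j$, then it holds for $l$ by \eqref{close} and \eqref{stable}. The claim follows by downward induction.

For $l=j$, the estimates \eqref{claim} and \eqref{Rj} give $\|h_\alpha\|\le\delta_j+1/j$ whenever $|\alpha|=j$. Letting $j\to\infty$, we find that $h$ vanishes on $\{|z|\le1\}\times S$. By the identity theorem, $h=0$.

Finally, if $1/(w-i)$ had a sufficiently close entire Carleman approximant $F$ on $E$, then $h=1-(w-i)F$ would satisfy the bound in (iii). This is impossible, since $h(z,i)=1$.
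\end{proof}

\end{document}
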